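# Divergence projections and the Donoho–Tanner phase transition for random vectors with dependent coordinates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the weak Donoho–Tanner phase transitions hold for matrices with independent, identically distributed centered columns whose quadratic forms concentrate and whose marginals have more than four moments. The coordinates need not be independent or symmetric. The result covers all centered log-concave laws, and polynomial features of fixed degree on the discrete cube. For the same laws, the origin enters the convex hull of $n$ sample points in $\mathbb R^d$ at $n\sim2d$, and we find the limit of the empirical likelihood ratio when $d/n\to\delta<1/2$. The proofs treat kernel vectors as signed measures under linear constraints and use the dual representation of divergences.

## 1. Introduction and notation

Let $X$ be a random vector in $\mathbb R^d$ with mean zero and identity covariance. Let $X_1,\dots,X_n$ be independent copies of $X$, and let $A$ be the $d\times n$ matrix with these columns. A vector $w\in\mathbb R^n$ defines a signed measure $Q_w=n^{-1}\sum_iw_i\delta_{X_i}$, and
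$$\ker A=\Big\{w:\ \int x\,dQ_w(x)=0\Big\}.$$
The kernel is thus a set of signed measures defined by $d$ linear constraints. It is unchanged by invertible linear maps of $X$, so normalizing the covariance costs nothing. Throughout, $n\to\infty$ and $d/n\to\delta\in(0,1)$, and the law of $X$ depends on $n$. We consider two questions.

*Problem 1.* Is a given sparse vector $x_0$ recovered from $Ax_0$ by $\ell_1$ minimization? Does a given set of sample points span a face of their convex hull?

*Problem 2.* Does the convex hull contain the origin? If so, how far from uniform must the weights representing the origin be?

For Gaussian $X$, Problem 1 has a sharp threshold (Donoho and Tanner, 2005; Donoho, 2006). Donoho and Tanner (2009) observed the same threshold for many other ensembles and asked for which ones it holds. We prove it under the following conditions, which are assumed in all statements below.

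**(A.1)** For every $\varepsilon>0$, $\ n\sup_B\mathbb P(|X^TBX-\operatorname{tr}B|>\varepsilon d)\to0$, where $B$ ranges over symmetric matrices of operator norm at most one.

**(A.2)** For some $p>4$, $\ \sup_n\sup_{|v|=1}\mathbb E|\langle v,X\rangle|^p<\infty$.

Condition (A.1) is a quantitative form of the usual condition for the Marchenko–Pastur law (Bai and Zhou, 2008; Yaskov, 2016).

### 1.1. Examples and motivations

Both conditions are checked for the following examples in Section 5.7.

**Example 1.1** (Log-concave laws). Let $X$ be isotropic and log-concave, for instance uniform on a convex body. Adamczak et al. (2011) proved that the convex hull is neighborly up to an unspecified constant multiple of $d$. By Hayakawa et al. (2023a), about $3ed$ points suffice to surround the origin. We obtain sharp constants for typical faces and for the origin.

**Example 1.2** (Limited independence). Let $\omega$ be uniform on $\{-1,1\}^m$, fix $k$, and let $X=(\prod_{j\in I}\omega_j)_{1\le|I|\le k}$. Probability weights annihilating $X$ are the $k$-wise independent distributions, with uniform marginals, supported by the sample. Austrin and Håstad (2011) showed that the required sample size has order $d$ for $k=2$, and is $O(d\log d)$ in general. Hayakawa et al. (2023b) obtained $O(d)$ for such polynomial features. We show that it is $(2+o(1))d$.

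**Example 1.3** (Independent coordinates). The conditions hold when the coordinates of $X$ are independent with bounded $p$-th moments, $p>4$.

Universality in Problem 1 was proved by Bayati et al. (2015) and Oymak and Tropp (2018) for independent entries, under additional smoothness or symmetry conditions. Abbasi et al. (2019) treat independent *rows*. Dudeja et al. (2024) treat strongly convex penalties for a class of structured matrices. Montanari and Saeed (2022) allow dependent coordinates, but require every admissible linear form of $X$ to be nearly Gaussian. In Examples 1.1 and 1.2, linear forms can be far from Gaussian.

For Problem 2, Wendel (1962) found the threshold $2d$ for symmetric laws in general position. Wagner and Welzl (2001) showed that no absolutely continuous law surrounds the origin with larger probability. The difficulty is to show that $2d$ points suffice without symmetry. To our knowledge, neither threshold was known for the laws of Example 1.1 or 1.2 in general.

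### 1.2. Minimum divergence weights

Our method comes from Broniatowski and Keziou (2008). They enlarge a model of probability measures to signed measures and extend the divergence function to the whole line. They then study the projection through its dual, which is an M-estimation problem. Their number of constraints is fixed, whereas ours is proportional to $n$.

We analyze the dual by the leave-one-out method of El Karoui (2018). The main step shows that the score of the dual solution at a new point is the score of its mean plus independent Gaussian noise. A similar splitting appears, for factor models, in Mai and Liao (2025). Here it follows from (A.1) and a martingale central limit theorem. Convexity then forces the mean to vanish, which removes all dependence on the law of $X$.

We write $|\cdot|$, $|\cdot|_1$, $|\cdot|_\infty$ for vector norms, $\|\cdot\|$ for the operator norm, and $\|\cdot\|_2$ for the $L^2$ norm of a random variable. "Whp" means with probability tending to one.

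Each index $i$ has a deterministic *type* in a fixed finite set. The proportions of the types converge to the law of a random type $\tau$. Each type $t$ has a closed proper convex function $\varphi_t$ on $\mathbb R$, with conjugate $\psi_t=\varphi_t^*$. We write $\varphi_i,\psi_i$ for the functions of the type of $i$, and put
$$\Phi_n(w)=\frac1n\sum_{i=1}^n\varphi_i(w_i).$$
With one type, this is the $\varphi$-divergence between $Q_w$ and the empirical measure. Finally, $G$ is a standard normal variable independent of $\tau$, and $W,U$ denote square integrable functions of $(\tau,G)$.

Section 2 studies the projections and their duals. Section 3 gives the phase transitions, and Section 4 treats empirical likelihood. The proofs are collected in Section 5.

## 2. Projections under random linear constraints

The first proposition lets us pass from approximate to exact constraints.

**Proposition 2.1.** *Let $\zeta,\eta>0$. There is $c>0$ such that, for large $n$, each of the following holds with probability at least $1-\zeta$.*

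*(i) $\|A\|\le\sqrt n/c$.*

*(ii) For a given set $S$ with $|S|\le(1-\eta)d$, every $w\in\ker A$ satisfies $|w_{S^c}|_1\ge c\sqrt n\,|w|$.*

*(iii) Every $b\in\mathbb R^d$ equals $Az/n$ for some $z$ with $|z|_\infty\le|b|/c$.*

Call a function on $\mathbb R$ *regular* if its second derivative is Lipschitz and lies between two positive constants. The conjugate of a regular function is regular. For regular $\varphi_t$ and $\lambda>0$, define
$$D_n(\lambda)=\min_{w\in\mathbb R^n}\Big\{\Phi_n(w)+\frac{|Aw/n|^2}{2\lambda}\Big\}.$$
Since $|b|^2/(2\lambda)=\max_\theta\{-\langle\theta,b\rangle-\lambda|\theta|^2/2\}$, we have the dual representation
$$D_n(\lambda)=-\frac1n\min_{\theta\in\mathbb R^d}L(\theta),\qquad L(\theta)=\sum_{i=1}^n\psi_i(\langle\theta,X_i\rangle)+\frac{\lambda n}2|\theta|^2.\tag{2.1}$$
Put
$$\Gamma(W)=\sqrt\delta\,\|W\|_2-\mathbb E[WG].$$
Call $(U,\sigma)$ *admissible* if $\sigma\ge0$ and $\|U-\sigma G\|_2\le\sigma\sqrt\delta$.

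**Proposition 2.2.** *If the $\varphi_t$ are regular, then $D_n(\lambda)$ converges in probability to*
$$\min_W\Big\{\mathbb E\varphi_\tau(W)+\frac{\Gamma(W)_+^2}{2\lambda}\Big\}=\max_{(U,\sigma)\text{ admissible}}\Big\{-\mathbb E\psi_\tau(U)-\frac{\lambda\sigma^2}2\Big\}.\tag{2.2}$$

For Gaussian $X$, formulas of this kind are known (Thrampoulidis et al., 2018).

## 3. Asymptotic properties and phase transitions

### 3.1. General divergences

We now allow arbitrary closed proper convex $\varphi_t$ and impose the constraints exactly.

**Theorem 3.1.** *Let $\varepsilon>0$.*

*(1) Suppose that $\Gamma(W)\le0$, and that on each type $t$ the values of $W$ lie in a compact subset of the interior of $\operatorname{dom}\varphi_t$. Then whp there is $w\in\ker A$, with each $w_i$ interior to $\operatorname{dom}\varphi_i$, such that*
$$\Phi_n(w)\le\mathbb E\varphi_\tau(W)+\varepsilon.$$

*(2) Suppose that $(U,\sigma)$ is admissible and $\mathbb E\psi_\tau(U)<\infty$. Then whp every $w\in\ker A$ satisfies*
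$$\Phi_n(w)\ge-\mathbb E\psi_\tau(U)-\varepsilon\,(1+|w|^2/n).$$

### 3.2. Sparse recovery and faces

For $\rho\in(0,1)$, define
$$\delta_\pm(\rho)=\min_{s\ge0}\big\{\rho(1+s^2)+(1-\rho)\mathbb E(|G|-s)_+^2\big\},$$
$$\delta_+(\rho)=\min_{s\ge0}\big\{\rho(1+s^2)+(1-\rho)\mathbb E(G-s)_+^2\big\}.$$
These are the weak Donoho–Tanner curves; see Amelunxen et al. (2014) for this form. Say that $S$ *spans a face* if some affine function vanishes at $X_i$ for $i\in S$ and is negative at the other sample points.

**Theorem 3.2.** *Let $x_0\in\mathbb R^n$ be deterministic, with support $S$ and $|S|/n\to\rho\in(0,1)$.*

*(1) If $\delta>\delta_\pm(\rho)$, then whp $x_0$ is the unique minimizer of $|x|_1$ subject to $Ax=Ax_0$. If $\delta<\delta_\pm(\rho)$, then whp it is not a minimizer.*

*(2) If $x_0\ge0$ and the constraint $x\ge0$ is added, the same holds with $\delta_+(\rho)$.*

*(3) The probability that $S$ spans a face tends to $1$ if $\delta>\delta_+(\rho)$, and to $0$ if $\delta<\delta_+(\rho)$.*

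By exchangeability, the proportion of $|S|$-element subsets that span faces has the same limit as in (3).

### 3.3. Existence of positive weights

**Theorem 3.3.** *If $\delta<1/2$, then whp the origin is interior to $\operatorname{conv}(X_1,\dots,X_n)$. If $\delta>1/2$, then whp it lies outside this set.*

Both events are monotone in $n$, so Example 1.2 gives the following.

**Corollary 3.4.** *Fix $k$ and $\varepsilon>0$, let $d=\sum_{j=1}^k\binom mj$, and let $m\to\infty$. Whp, $n$ independent uniform points of $\{-1,1\}^m$ support a $k$-wise independent distribution with uniform marginals if $n\ge(2+\varepsilon)d$. Whp they do not if $n\le(2-\varepsilon)d$.*

**Remark 3.5.** Condition (A.1) cannot be omitted. Let $G_1,G_2$ be standard Gaussian in $\mathbb R^{d/2}$. Take $X=(2G_1,0)$ with probability $1/4$, and $X=(0,2G_2/\sqrt3)$ otherwise. This law is isotropic and satisfies (A.2). By Wendel's theorem applied to each block, the origin becomes interior only at $n\sim4d$.

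**Remark 3.6.** We do not describe the whole universality class. In particular, matrices with dependent columns, such as partial Fourier matrices, are not covered. Nor do we treat the strong thresholds, which concern all supports at once.

## 4. Empirical likelihood and related methods

The empirical likelihood ratio at the true mean is
$$R_n=\sup\Big\{\prod_iw_i:\ w\ge0,\ \sum_iw_i=n,\ Aw=0\Big\}.$$
Hjort et al. (2009) and Chen et al. (2009) extend Wilks' theorem to growing dimension, up to $d=o(\sqrt n)$. Tsao (2004) observed that the convex hull condition becomes an obstruction near $d=n/2$. Theorem 3.3 shows that the obstruction begins exactly there. Below it, the statistic has a limit that does not depend on the law.

Let $\varphi_0(w)=w-1-\log w$ for $w>0$, and $\varphi_0(w)=+\infty$ otherwise.

**Theorem 4.1.** *If $\delta<1/2$, then in probability*
$$-\frac1n\log R_n\longrightarrow\ell(\delta):=\inf\{\mathbb E\varphi_0(W):\ \Gamma(W)\le0\}<\infty.$$

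This is a law of large numbers. We make no claim about the fluctuations.

## 5. Proofs

### 5.1. Proof of Proposition 2.1

We use the following consequence of the restricted isometry theorem of Guédon, Litvak, Pajor and Tomczak-Jaegermann (2017).

> Given $p>4$, $K\ge1$ and $a\in(0,1)$, there is $\varepsilon>0$ with this property. Let $r$ be large and $r\le n\le Kr$. Let $\xi_1,\dots,\xi_n\in\mathbb R^r$ be independent, with $\mathbb E|\langle v,\xi_i\rangle|^p\le K$ for unit $v$. Then $\big|r^{-1}|\sum_ix_i\xi_i|^2-|x|^2\big|\le a|x|^2$ for all $\varepsilon r$-sparse $x$, with probability at least $1-a-\mathbb P\big(\max_i\big||\xi_i|^2/r-1\big|\ge a/2\big)$.

We may assume $\zeta\le1/2$. It suffices to obtain failure probabilities bounded by a fixed multiple of $\zeta$. By (A.1), (A.2) and the quoted result, there is $\varepsilon>0$ such that the following holds with $m=\lfloor\varepsilon n\rfloor$. For large $n$ and each deterministic orthogonal projection $\Pi$ of rank $r\ge\eta d$, with probability at least $1-\zeta$,
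$$\tfrac r2|x|^2\le|\Pi Ax|^2\le2r|x|^2\quad\text{for all $m$-sparse }x.\tag{5.1}$$

*Proof of (i).* Take $\Pi=I$ and split the columns into blocks of size at most $m$.

*Proof of (ii).* Let $\Pi$ project on the orthogonal complement of the columns in $S$. It is independent of the other columns, so (5.1) applies to them conditionally. Let $w\in\ker A$ and $y=w_{S^c}$, so that $\Pi Ay=0$.

Split $y$ into blocks $y^0,y^1,\dots$ of $m$ coordinates, in decreasing order of magnitude. Then $\sum_{l\ge1}|y^l|\le|y|_1/\sqrt m$, and (5.1) gives $|y^0|\le2\sum_{l\ge1}|y^l|$. Hence
$$|y|\le3|y|_1/\sqrt m.$$

It remains to bound $|w|$ by a multiple of $|y|$. Let $N=\lfloor n/m\rfloor$. For fixed $\Pi$, let $\pi$ be the probability that (5.1) fails on one prescribed block of $m$ columns. Disjoint blocks are independent, so $(1-\pi)^N\ge1-\zeta$ and $\pi\le2\zeta/N$.

Split $S$ into at most $2N$ blocks $S_1,S_2,\dots$ of size at most $m$. Let $\Pi_l$ project on the orthogonal complement of the columns in the blocks before $S_l$. With probability at least $1-4\zeta$, (5.1) holds for $\Pi_l$ on $S_l$ for every $l$. Since $\Pi_lAw=0$,
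$$\sqrt{\eta d/2}\;|w_{S_l}|\le\|A\|\,\big|w_{S^c\cup S_{l+1}\cup S_{l+2}\cup\cdots}\big|.$$
The number of blocks is bounded. Part (i) and backward induction therefore give $|w|\le C|y|$.

*Proof of (iii).* The support function of $\{Az/n:|z|_\infty\le1\}$ is $n^{-1}\sum_i|\langle\theta,X_i\rangle|$. We must bound it below on the unit sphere. We use the small-ball method (Koltchinskii and Mendelson, 2015) after splitting the sample.

Let $n_1=\lfloor(1+\delta)n/2\rfloor$ and $n_2=n-n_1$. For $\lambda>0$, put
$$Q=\frac1n\sum_{i\le n_1}X_iX_i^T,\qquad R=(Q+\lambda I)^{-1},\qquad\gamma=\frac{\operatorname{tr}R}n.$$
Let $R_i$ be $R$ computed without $X_i$. By interlacing and (A.1), $x_i:=X_i^TR_iX_i/n=\gamma+o_P(1)$, uniformly in $i$. The Sherman–Morrison formula gives
$$d\ge\operatorname{tr}(QR)=\sum_{i\le n_1}\frac{x_i}{1+x_i}.$$
Since $\lim d/n_1<1$, whp $\gamma\le C_0$, where $C_0$ depends only on $\delta$.

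Condition on the first $n_1$ points. Assume that $\gamma\le C_0$ and that their matrix has norm at most $K\sqrt n$. Let
$$\Theta=\Big\{\theta:\ |\theta|=1,\ \sum_{i\le n_1}|\langle\theta,X_i\rangle|\le sn\Big\},\qquad\xi=n_2^{-1/2}\sum_{i>n_1}e_iX_i,$$
where the $e_i$ are independent signs. The vector $\xi$ is isotropic and its marginals have bounded fourth moments. Thus $b_i=\langle RX_i,\xi\rangle$ satisfies $\mathbb Eb_i^4\le CK^4n^2/\lambda^4$. Write
$$\langle\theta,\xi\rangle=\frac1n\sum_{i\le n_1}\langle\theta,X_i\rangle b_i+\lambda\langle\theta,R\xi\rangle.$$
Use the definition of $\Theta$ for the terms with $|b_i|\le M\sqrt n$, and Cauchy–Schwarz for the others. Since $\mathbb E|\lambda R\xi|^2\le\lambda\operatorname{tr}R$, we obtain
$$\mathbb E\sup_{\theta\in\Theta}|\langle\theta,\xi\rangle|\le\sqrt n\Big(Ms+\frac{CK^3}{\lambda^2M}+\sqrt{C_0\lambda}\Big).$$
The bracket is as small as we wish if we choose $\lambda$, then $M$, then $s$. By symmetrization and contraction,
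$$\mathbb E\sup_{\theta\in\Theta}\Big|\frac1{n_2}\sum_{i>n_1}|\langle\theta,X_i\rangle|-\mathbb E|\langle\theta,X\rangle|\Big|\le\frac4{\sqrt{n_2}}\,\mathbb E\sup_{\theta\in\Theta}|\langle\theta,\xi\rangle|.$$
Hölder's inequality and (A.2) give $\mathbb E|\langle\theta,X\rangle|\ge c_1>0$. By Markov's inequality, with probability at least $1-\zeta$, every $\theta\in\Theta$ has $\sum_{i>n_1}|\langle\theta,X_i\rangle|\ge c_1n_2/2$. Every other unit vector has $\sum_{i\le n_1}|\langle\theta,X_i\rangle|>sn$. ∎

### 5.2. Proof of Proposition 2.2

Assume without loss of generality that $p\le8$, and put $q=p/2\in(2,4]$. Constants may depend on $\lambda$ and the $\psi_t$. All estimates are uniform in $i$, because indices of one type are exchangeable.

**Step 1: removing one point.** Let $\hat\theta$ minimize $L$, and put $u_i=\langle\hat\theta,X_i\rangle$ and $w_i=\psi_i'(u_i)$. Let $L_i$ be $L$ without its $i$-th summand, with minimizer $\theta_i$. Put
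$$Z_i=\langle\theta_i,X_i\rangle,\qquad\Delta_i=\hat\theta-\theta_i,\qquad H=\nabla^2L(\hat\theta),\qquad H_i=\nabla^2L_i(\theta_i).$$
Both Hessians dominate $\lambda nI$. The pair $(\theta_i,H_i)$ is independent of $X_i$.

Strong convexity gives $|\hat\theta|\le|\sum_i\psi_i'(0)X_i|/(\lambda n)$. By the Marcinkiewicz–Zygmund inequality in each coordinate, $|\hat\theta|$ is bounded in $L^p$. The same holds for $|\theta_i|$. By (A.2), it also holds for $Z_i$ and $|X_i|/\sqrt n$.

Since $\nabla L_i(\hat\theta)=-w_iX_i$ and $\nabla L_i(\theta_i)=0$, we have
$$|\Delta_i|\le\frac{|w_i||X_i|}{\lambda n},\qquad w_i(u_i-Z_i)\le0.$$
The second inequality places $u_i$ between $Z_i$ and the minimizer of $\psi_i$. Hence
$$|u_i|+|w_i|\le C(1+|Z_i|).\tag{5.2}$$

For $\gamma\ge0$, let $\mathsf u_t(z,\gamma)$ be the solution of $u+\gamma\psi_t'(u)=z$, and put $\mathsf w_t=\psi_t'(\mathsf u_t)$. Both functions are continuous and bounded in absolute value by $C(1+|z|)$. Also
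$$\partial_z\mathsf w_t=\frac{\psi_t''(\mathsf u_t)}{1+\gamma\psi_t''(\mathsf u_t)}>0.$$
Define
$$\gamma_i=X_i^TH_i^{-1}X_i,\qquad\tilde w_i=\mathsf w_i(Z_i,\gamma_i),\qquad\tilde\Delta_i=-\tilde w_iH_i^{-1}X_i.$$
Then $\langle\theta_i+\tilde\Delta_i,X_i\rangle=\mathsf u_i(Z_i,\gamma_i)$. With $a_j=X_j^TH_i^{-1}X_i$, Taylor's formula gives
$$\nabla L(\theta_i+\tilde\Delta_i)=\sum_{j\ne i}r_jX_j,\qquad|r_j|\le C\tilde w_i^2a_j^2.$$
Integrating first over $X_i$, we get
$$\mathbb E\sum_{j\ne i}a_j^4\le Cn^{-4}\sum_j\mathbb E|X_j|^4\le C/n.$$
Since $\|A\|=O_P(\sqrt n)$, the gradient above is $O_P(1)$. Strong convexity yields
$$|\Delta_i-\tilde\Delta_i|=O_P(1/n).\tag{5.3}$$
Both $|\Delta_i|$ and $|\tilde\Delta_i|$ are at most $C(1+|Z_i|)|X_i|/n$. By Cauchy–Schwarz, and then (5.3) with uniform integrability,
$$\mathbb E|\Delta_i|^q+\mathbb E|\tilde\Delta_i|^q\le Cn^{-q/2},\qquad\mathbb E|\Delta_i-\tilde\Delta_i|^2=o(1/n).\tag{5.4}$$

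Next,
$$\max_{j\ne i}|\langle\Delta_i,X_j\rangle|\le|\tilde w_i|\max_{j\ne i}|a_j|+\|A\|\,|\Delta_i-\tilde\Delta_i|=O_P(n^{-1/4}).$$
Let $H_i'=H-\psi_i''(u_i)X_iX_i^T$. As the $\psi_t''$ are Lipschitz, $\|H_i'-H_i\|=O_P(n^{3/4})$. Hence $\|H_i'^{-1}-H_i^{-1}\|=O_P(n^{-5/4})$.

Put $\hat\gamma=\operatorname{tr}H^{-1}\le d/(\lambda n)$. The last estimate, interlacing and (A.1) show that
$$\hat\gamma,\qquad\operatorname{tr}H_i^{-1},\qquad\gamma_i,\qquad X_i^TH_i'^{-1}X_i$$
differ by $o_P(1)$. With (5.3) and the Sherman–Morrison formula, this gives
$$\begin{gathered}u_i=\mathsf u_i(Z_i,\hat\gamma)+o_P(1),\qquad w_i=\mathsf w_i(Z_i,\hat\gamma)+o_P(1),\\ \psi_i''(u_i)X_i^TH^{-1}X_i=\hat\gamma\,\partial_z\mathsf w_i(Z_i,\hat\gamma)+o_P(1).\end{gathered}\tag{5.5}$$

**Step 2: Gaussian fluctuation of the scores.** Put $\bar\theta=\mathbb E\hat\theta$. It suffices to work along a subsequence on which
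$$\mathbb E|\hat\theta-\bar\theta|^2\to\sigma^2,\qquad\langle\bar\theta,X\rangle\Rightarrow Y,\qquad\hat\gamma\Rightarrow\gamma_\infty.$$
By uniform integrability, $\mathbb EY=0$.

We first show that
$$|\hat\theta-\bar\theta|^2\to\sigma^2\quad\text{in }L^1.\tag{5.6}$$
Let $f=(1+|\hat\theta-\bar\theta|^2)^{1/2}$, and define $f_i$ likewise from $\theta_i$. Then $|f-f_i|\le|\Delta_i|$, and also
$$|f-f_i|\le2|\langle\theta_i-\bar\theta,\Delta_i\rangle|+|\Delta_i|^2=O_P(1/n).$$
The last estimate follows from (5.3) and $\langle H_i^{-1}(\theta_i-\bar\theta),X_i\rangle=O_P(1/n)$. By (5.4), $\mathbb E(f-f_i)^2=o(1/n)$. The Efron–Stein inequality gives $\operatorname{Var}f\to0$, and (5.6) follows by uniform integrability.

Write $\mathbb E_i=\mathbb E[\,\cdot\mid X_1,\dots,X_i]$. Then $\hat\theta-\bar\theta=\sum_iV_i$, where
$$V_i=(\mathbb E_i-\mathbb E_{i-1})\hat\theta=(\mathbb E_i-\mathbb E_{i-1})\Delta_i.$$
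Put $M_i=\mathbb E_{i-1}V_iV_i^T$ and $M=\sum_iM_i$. Define $\tilde V_i,\tilde M_i,\tilde M$ likewise from $\tilde\Delta_i$.

For a unit vector $v$, integrate over $X_i$ first, using Cauchy–Schwarz and (A.2). This gives
$$v^T\tilde M_iv\le C\,\mathbb E_{i-1}\big[(1+Z_i^2)\langle H_i^{-1}v,X_i\rangle^2\big]\le Cn^{-2}\,\mathbb E_{i-1}(1+|\theta_i|^2).$$
With $\|\cdot\|_*$ denoting the trace norm, this bound and (5.4) give
$$\mathbb E\sum_i\|\tilde M_i\|=O(1/n),\qquad\mathbb E\sum_i\|M_i-\tilde M_i\|_*\to0.\tag{5.7}$$

Let $T_i=V_1+\dots+V_i$. Then
$$|\hat\theta-\bar\theta|^2-\operatorname{tr}M=\sum_i\big(|V_i|^2-\mathbb E_{i-1}|V_i|^2\big)+2\sum_i\langle T_{i-1},V_i\rangle.$$
The first martingale tends to zero in $L^{q/2}$, by (5.4) and the von Bahr–Esseen inequality. The predictable variation of $\sum_i\langle T_{i-1},V_i\rangle$ is at most $\max_i|T_i|^2\sum_i\|M_i\|$. This is $o_P(1)$ by Doob's inequality and (5.7), so the second martingale is $o_P(1)$ too. Therefore $\operatorname{tr}M\to\sigma^2$ in probability.

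Let $X,X'$ be two new independent points, and put $\xi=sX+s'X'$ for fixed reals $s,s'$. We have $\|\tilde M\|=O_P(1/n)$. Thus (A.1) gives $X^T\tilde MX-\operatorname{tr}\tilde M=o_P(1)$, and a second moment calculation gives $X^T\tilde MX'=o_P(1)$. By (5.7),
$$\xi^TM\xi\to(s^2+s'^2)\sigma^2\quad\text{in probability}.$$
Moreover $\sum_i\mathbb E|\langle V_i,\xi\rangle|^q\le Cn^{1-q/2}\to0$.

These are the conditional variance and Lyapunov conditions for the martingale $\sum_i\langle V_i,\xi\rangle$, with $(X,X')$ in the initial $\sigma$-field. They persist under any change of measure whose density is a uniformly bounded function of $(X,X')$. The martingale central limit theorem (Hall and Heyde, 1980, Corollary 3.1) thus gives
$$\mathbb E\big[e^{\mathrm i\langle\hat\theta-\bar\theta,\xi\rangle}\mid X,X'\big]\to e^{-(s^2+s'^2)\sigma^2/2}\quad\text{in }L^1.$$

Now consider
$$\chi_n=\mathbb E\big[e^{\mathrm ia\langle\bar\theta,X\rangle+\mathrm is\langle\hat\theta-\bar\theta,X\rangle}\mid X_1,\dots,X_n\big],\qquad\chi=e^{-s^2\sigma^2/2}\,\mathbb Ee^{\mathrm iaY}.$$
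Taking $s'=0$ gives $\mathbb E\chi_n\to\chi$. Taking $s'=-s$ gives $\mathbb E|\chi_n|^2\to|\chi|^2$. Hence $\chi_n\to\chi$ in $L^2$.

By (5.4), we may replace $\hat\theta$ by $\theta_i$, for which $X_i$ is a new point. Since $\hat\gamma=\operatorname{tr}H_i^{-1}+o_P(1)$, we conclude that
$$\big(\langle\bar\theta,X_i\rangle,\ Z_i,\ \hat\gamma\big)\Rightarrow(Y,\ Y+\sigma G,\ \gamma_\infty),\tag{5.8}$$
with $Y,G,\gamma_\infty$ independent.

**Step 3: identification of the limit.** The relations $\nabla L(\hat\theta)=0$ and $\operatorname{tr}(H^{-1}H)=d$ read
$$\lambda\hat\theta=-\frac1n\sum_iw_iX_i,\qquad\frac dn=\lambda\hat\gamma+\frac1n\sum_i\psi_i''(u_i)X_i^TH^{-1}X_i.\tag{5.9}$$
Below we pass to limits of expectations using (5.5) and (5.8). Uniform integrability comes from (5.2), and from the fact that the summands in the second identity lie in $[0,1]$.

Take the scalar product of the first identity with $\bar\theta$, and then expectations:
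$$\lambda|\bar\theta|^2\to-\mathbb E\big[Y\,\mathsf w_\tau(Y+\sigma G,\gamma_\infty)\big].$$
The function $\mathsf w_t$ increases in its first argument, and $Y$ is centered and independent of the other variables. So the right side is nonpositive. Hence $\bar\theta\to0$ and $Y=0$, and $|\hat\theta|^2\to\sigma^2$ in $L^1$ by (5.6).

Next take the scalar product of the first identity with $\hat\theta$. Multiply the result, and also the second identity, by an arbitrary bounded continuous function of $\hat\gamma$, and take expectations. For almost every value $\gamma$ of $\gamma_\infty$, the variables $U=\mathsf u_\tau(\sigma G,\gamma)$ and $W=\mathsf w_\tau(\sigma G,\gamma)$ then satisfy
$$\lambda\sigma^2=-\mathbb E[WU],\qquad\delta=\lambda\gamma+\gamma\,\mathbb E\,\partial_z\mathsf w_\tau(\sigma G,\gamma).$$
In particular $\gamma>0$. Gaussian integration by parts gives $\mathbb E[WG]=\sigma(\delta/\gamma-\lambda)$. Substituting $U=\sigma G-\gamma W$ in the first equation gives $\gamma\|W\|_2=\sigma\sqrt\delta$.

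Thus $(U,\sigma)$ is admissible and $\Gamma(W)=\lambda\sigma$. Since $W=\psi_\tau'(U)$, we also have $\mathbb E\varphi_\tau(W)+\mathbb E\psi_\tau(U)=-\lambda\sigma^2$. The two objectives in (2.2) therefore agree at $W$ and $(U,\sigma)$.

For any $W'$ and any admissible $(U',\sigma')$, the Fenchel and Cauchy–Schwarz inequalities give
$$\mathbb E\varphi_\tau(W')+\mathbb E\psi_\tau(U')\ge\mathbb E[W'U']\ge-\sigma'\Gamma(W')\ge-\frac{\lambda\sigma'^2}2-\frac{\Gamma(W')_+^2}{2\lambda}.$$
So $W$ and $(U,\sigma)$ are optimal, and the two sides of (2.2) are equal. Their common value is $-\mathbb E\psi_\tau(U)-\lambda\sigma^2/2$ for almost every $\gamma$. By (2.1), (5.5) and (5.8), $\mathbb ED_n(\lambda)$ converges to this value.

Finally,
$$\psi_i(u_i)\le\min L-\min L_i\le\psi_i(Z_i).$$
By (5.2) and the Efron–Stein inequality, $\operatorname{Var}D_n(\lambda)=O(1/n)$. ∎

### 5.3. Proof of Theorem 3.1

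For a closed proper convex $f$ and $\kappa\in(0,1)$, put
$$e_f(x)=\min_y\Big\{f(y)+\frac{(x-y)^2}{2\kappa}\Big\},\qquad f^\kappa(x)=\mathbb E\,e_f(x+\kappa G)+\kappa x^2.$$
The function $e_f$ is convex and its derivative is $1/\kappa$-Lipschitz. Hence $f^\kappa$ is regular, and
$$e_f(x)\le f^\kappa(x)\le f(x)+\kappa/2+\kappa x^2.\tag{5.10}$$

*Proof of (1).* Let $I_t$ be a compact interval, interior to $\operatorname{dom}\varphi_t$, that contains the values of $W$ on type $t$. Let $f_t$ equal $\varphi_t$ on $I_t$ and $+\infty$ elsewhere. Apply Proposition 2.2 to $f_t^\kappa$ with $\lambda=\kappa$. By (5.10), whp there are $w'\in\mathbb R^n$ and $w''\in\prod_iI_i$ such that
$$\Phi_n(w'')+\frac{|w'-w''|^2}{2\kappa n}+\frac{|Aw'/n|^2}{2\kappa}\le\mathbb E\varphi_\tau(W)+C\kappa.$$
The functions $\varphi_t$ are bounded on $I_t$. Hence
$$|Aw''/n|\le C\sqrt\kappa\,(1+\|A\|/\sqrt n),$$
with $C$ independent of $\kappa$.

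Fix $\zeta>0$. By Proposition 2.1(i) and (iii), outside an event of probability $2\zeta+o(1)$ there is $z$ with $Az=-Aw''$ and $|z|_\infty\le C(\zeta)\sqrt\kappa$. Each $\varphi_t$ is uniformly continuous near $I_t$. For small $\kappa$, the vector $w=w''+z$ therefore has the required properties. Since $\zeta$ is arbitrary, (1) follows.

*Proof of (2).* Apply Proposition 2.2 to $(\psi_t^\kappa)^*$. By (5.10),
$$(\psi_t^\kappa)^*(x)\le(e_{\psi_t})^*(x)=\varphi_t(x)+\kappa x^2/2.$$
So, uniformly over $w\in\ker A$,
$$\Phi_n(w)+\frac{\kappa|w|^2}{2n}\ge-\mathbb E\psi_\tau(U)-\frac\kappa2-\kappa\,\mathbb EU^2-\frac{\lambda\sigma^2}2-o_P(1).$$
Take $\kappa$ and $\lambda$ small. ∎

### 5.4. Proof of Theorem 3.2

Passing to subsequences, assume that the proportions of the signs of $x_0$ converge. For $i\in S$, let $J_i=\{\operatorname{sign}x_{0,i}\}$. For $i\notin S$, let $J_i=[-1,1]$ in case (1), and $J_i=(-\infty,1]$ in case (2). These sets define the types.

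Let $h_i$ be the support function of $J_i$. Then $\sum_ih_i(w_i)$ is the directional derivative of the objective at $x_0$, with value $+\infty$ in directions that violate positivity. Thus $x_0$ is the unique minimizer if this sum is positive on $\ker A\setminus\{0\}$. It is not a minimizer if the sum is negative somewhere on $\ker A$.

The function $F(s)=\mathbb E\operatorname{dist}(G,sJ_\tau)^2$, $s>0$, is the one minimized in the definition of $\delta_\pm$ or $\delta_+$. It is strictly convex, with a unique minimizer $s_*>0$.

*Case $\delta>F(s_*)$.* Replace $J_i$ by $J_i'=(1-\eta)J_i$ off $S$, and keep $J_i'=J_i$ on $S$. Choose $\eta>0$ so small that $\mathbb E\operatorname{dist}(G,s_*J_\tau')^2<\delta$. Let $\sigma=1/s_*$, and let $U$ be the point of $J_\tau'$ nearest to $\sigma G$. This pair is admissible.

Apply Theorem 3.1(2) to the support functions of the $J_t'$, whose conjugates vanish at $U$. Whp, every $w\in\ker A$ with $|w|^2=n$ satisfies
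$$\frac1n\sum_ih_i(w_i)\ge\frac\eta n|w_{S^c}|_1-2\varepsilon.$$
Since $\rho<F(s_*)<\delta$, Proposition 2.1(ii) applies to $S$. It gives $|w_{S^c}|_1\ge cn$ with probability at least $1-\zeta$. Take $\varepsilon<\eta c/2$, and then let $\zeta\to0$. This proves uniqueness.

In case (2), it follows that no nonzero $w\in\ker A$ has $\sum_iw_i=0$ and $w_{S^c}\ge0$. By Motzkin's theorem of the alternative, $S$ spans a face.

*Case $\delta<F(s_*)$.* Let $W_s$ be $G$ minus its projection on $sJ_\tau$. Direct calculation gives
$$\|W_s\|_2^2=F(s),\qquad\mathbb Eh_\tau(W_s)=-\tfrac12F'(s),\qquad\mathbb E[W_sG]=F(s)-\tfrac s2F'(s).$$
Hence $\Gamma(W_s)<0$ for $s$ near $s_*$. For $s$ slightly above $s_*$, we also have $\mathbb Eh_\tau(W_s)<0$.

Truncate $W_s$ at a high level and add a small positive constant. Both strict inequalities persist, and the values now lie in compact subsets of the interiors of the domains. Theorem 3.1(1) gives, whp, a vector $w\in\ker A$ with $\sum_ih_i(w_i)<0$. So $x_0$ is not a minimizer.

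In case (2), this vector has $w_{S^c}>0$ and $\sum_iw_i<0$. Repeat the argument with $s$ slightly below $s_*$, using the function $x\mapsto-x$ on $\operatorname{dom}h_t$. This gives $w'\in\ker A$ with $w'_{S^c}>0$ and $\sum_iw_i'>0$. A convex combination $w''$ of $w$ and $w'$ has sum zero and is positive off $S$. Then $\sum_iw_i''a(X_i)=0$ for every affine function $a$, so $S$ does not span a face. ∎

### 5.5. Proof of Theorem 3.3

Let $\delta<1/2$. Then $\Gamma(G_+)=\sqrt{\delta/2}-1/2<0$. So for large $M$,
$$W_0=\min(G_+,M)+1/M\quad\text{satisfies}\quad\Gamma(W_0)<0.$$
Apply Theorem 3.1(1) with $\varphi=0$ on $[0,\infty)$ and $+\infty$ elsewhere. Whp, $\ker A$ contains a strictly positive vector. By Proposition 2.1(iii), whp $A$ has rank $d$. The origin is therefore interior to the hull.

Let $\delta>1/2$. Take $\varphi(x)=-x$ on $[0,\infty)$ and $+\infty$ elsewhere. Its conjugate vanishes on $(-\infty,-1]$. For large $\sigma$, the variable $U=\min(\sigma G,-1)$ gives an admissible pair, because $\mathbb E(G+1/\sigma)_+^2\to1/2$.

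By Theorem 3.1(2), whp every nonnegative $w\in\ker A$ with $|w|^2=n$ has $|w|_1\le2\varepsilon n$. For small $\varepsilon$, Proposition 2.1(ii) with $S=\emptyset$ excludes all such vectors, with probability at least $1-\zeta$. Let $\zeta\to0$. ∎

### 5.6. Proof of Theorem 4.1

Use one type, with function $\varphi_0$. If $w>0$ has average $\bar w$, then $\Phi_n(w)=\Phi_n(w/\bar w)+\varphi_0(\bar w)$. Hence
$$-n^{-1}\log R_n=\inf_{w\in\ker A}\Phi_n(w),$$
and the infimum may be restricted to $w>0$ with $|w|_1=n$. The variable $W_0$ of Section 5.5 shows that $\ell(\delta)<\infty$.

For the upper bound, take a nearly optimal $W$ and mix it with a small multiple of $W_0$, so that $\Gamma<0$. Truncation to $[1/M',M']$ does not increase $\varphi_0$, and it preserves $\Gamma<0$ for large $M'$. Now apply Theorem 3.1(1).

For the lower bound, $W_0$ verifies Slater's condition. So there is $\sigma\ge0$ such that
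$$\ell(\delta)=\inf_W\{\mathbb E\varphi_0(W)+\sigma\Gamma(W)\}.$$
The functional $\Gamma$ is convex and continuous on $L^2$. By Fenchel duality, this infimum equals the maximum of $-\mathbb E\varphi_0^*(U)$ over $\|U-\sigma G\|_2\le\sigma\sqrt\delta$. Apply Theorem 3.1(2) to a maximizer. The error term is harmless, since Proposition 2.1(ii) gives $|w|^2/n\le c^{-2}$ when $w\in\ker A$ and $|w|_1=n$. ∎

### 5.7. Verification of the examples

Put $g=X^TBX-\operatorname{tr}B$, with $B$ symmetric and $\|B\|\le1$.

*Example 1.1.* Linear forms of a log-concave vector have equivalent moments, which gives (A.2). The Poincaré constant of $X$ is at most $C\log d$ (Klartag, 2023). Apply the Poincaré inequality to $g$ and to $g^2$, using $|\nabla g|\le2|X|$. This gives $\mathbb Eg^4\le Cd^2\log^2d$, and (A.1) follows from Markov's inequality.

*Example 1.2.* Bonami's hypercontractive inequality makes all moments of polynomials of fixed degree comparable, which gives (A.2). For each nonempty $K\subset\{1,\dots,m\}$, at most $C_km^{k-1}$ pairs of sets $I,I'$ of size at most $k$ satisfy $I\triangle I'=K$. By Cauchy–Schwarz,
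$$\mathbb Eg^2=\sum_{K\ne\emptyset}\Big(\sum_{I\triangle I'=K}B_{II'}\Big)^2\le C_km^{k-1}\operatorname{tr}B^2\le C_k'd^2/m.$$
Hypercontractivity then gives $\mathbb E|g/d|^r\le C_{k,r}m^{-r/2}$ for every $r\ge2$. Taking $r>2k$ proves (A.1).

*Example 1.3.* The Marcinkiewicz–Zygmund inequality gives (A.2). Lemma B.26 of Bai and Silverstein (2010) gives $\mathbb E|g|^{p/2}\le Cd^{p/4}$. Since $p>4$, this implies (A.1). ∎
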